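\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\s}{\mathfrak s}
\newcommand{\SW}{\mathit{SW}_{\!R}}
\newcommand{\SWF}{\mathit{SWF}_{\!R}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sign}{sign}

\title{Real Seiberg--Witten Invariants and Equivariantly Tight Contact Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a real contact 3-manifold contains no equivariant overtwisted disc if it is obtained from a fillable one by contact surgeries, of either sign, along the real locus or along freely rotated Legendrian knots. We deduce that the equivariant $h$-principle fails for overtwisted structures on the standard real 3-sphere, even when the real locus is loose.
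\end{abstract}
\maketitle

\section{Introduction}
A \emph{real contact manifold} $(Y,\xi,\tau)$ is a closed, connected, oriented 3-manifold $Y$ with a positive contact structure $\xi=\ker\alpha$ and an involution $\tau$ such that $\tau^*\alpha=-\alpha$. Links of real surface singularities are the basic examples. The fixed set of $\tau$ is a possibly empty Legendrian link, the \emph{real locus}. We call $\xi$ \emph{equivariantly overtwisted} if it has an overtwisted disc $D$ with $\tau(D)=D$ or $\tau(D)\cap D=\emptyset$, and \emph{equivariantly tight} otherwise.

By Eliashberg's theorem \cite{El89}, overtwisted contact structures are classified by homotopy theory. This paper asks whether overtwisted real contact structures are equivariantly overtwisted, and whether they are classified by equivariant homotopy theory. One obstruction is elementary: the complement of the real locus may be tight. The problem is whether any rigidity remains when the real locus is \emph{loose}, that is, when its complement is overtwisted. We show that it does, by means of a general criterion for equivariant tightness.

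A \emph{real filling} of $(Y,\xi,\tau)$ will mean a compact connected symplectic 4-manifold $Z$ with convex boundary $(Y,\xi)$, together with an anti-symplectic involution extending $\tau$, such that $H_1(Y;\Q)\to H_1(Z;\Q)$ is onto. The last condition is automatic for Stein fillings. The main result is the following.

\begin{thm}\label{thm:main}
Suppose $(Y,\xi,\tau)$ is obtained from a real contact manifold with a real filling by a finite sequence of the following operations:
\begin{enumerate}[label=(\roman*)]
\item contact $(+1)$- or $(-1)$-surgery along a component of the real locus;
\item contact $(+1)$- or $(-1)$-surgery along an invariant Legendrian knot on which the involution acts freely;
\item contact $(-1)$-surgery along two disjoint Legendrian knots exchanged by the involution.
\end{enumerate}
Then $(Y,\xi,\tau)$ is equivariantly tight.
\end{thm}

The knots in (ii) may be stabilized, and $(+1)$-surgery along a stabilized knot is always overtwisted. So Theorem~\ref{thm:main} applies to many manifolds that have no symplectic filling and whose ordinary contact invariants vanish. It answers both questions above in the negative.

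\begin{thm}\label{thm:sphere}
Let $\tau$ be complex conjugation on $S^3\subset\mathbb C^2$, with fixed circle $C$. For each $n\ge2$ there are real contact structures $\xi_n$ and $\xi_n'$ on $(S^3,\tau)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item They agree near $C$, and in both of them $C$ is loose with $\tb(C)=2n-1$.
\item Relative to a neighbourhood of $C$, they are homotopic through $\tau$-invariant plane fields, and they are isotopic as contact structures.
\item $\xi_n$ is equivariantly tight and $\xi_n'$ is equivariantly overtwisted. In particular they are not equivariantly contactomorphic.
\end{enumerate}
\end{thm}

An atoroidal 3-manifold carries finitely many tight contact structures \cite{CGH}. The equivariant analogue of this statement is false.

\begin{cor}\label{cor:infinite}
If $(Y,\xi,\tau)$ has a real filling and nonempty real locus, then $(Y,\tau)$ carries infinitely many equivariantly tight real contact structures, no two of which are equivariantly isotopic.
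\end{cor}

For a free involution, equivariant tightness is the tightness of the quotient.

\begin{cor}\label{cor:hyp}
Infinitely many closed oriented hyperbolic 3-manifolds carry a tight, non-coorientable contact structure whose coorientation double cover is overtwisted.
\end{cor}

Real contact manifolds were studied by \"Ozt\"urk and Salepci \cite{OS}, who constructed real open books, and by Cengiz and \"Ozt\"urk \cite{CO}, who developed equivariant contact surgery and showed that every overtwisted structure on a real homology sphere is isotopic to a real one. The classification results of Onaran and \"Ozt\"urk \cite{OO} and of Torresani \cite{Tor} concern real structures that are tight in the ordinary sense. Tight structures with overtwisted covers go back to Gompf \cite{Gom}; his are Stein fillable. I know of no earlier example of an equivariantly tight structure with a nonempty loose real locus.

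Our proof is modelled on the gauge-theoretic arguments for tightness \cite{LM,KM}. An overtwisted disc would produce a sphere of positive square in a closed 4-manifold with a nonzero invariant. We use real Seiberg--Witten theory \cite{TW,Nak,KMT,Li,Miy,Bar}. The new point is that the $(+1)$-surgeries in (i) and (ii) can be realized by surgering the closed manifold along invariant circles. This does not respect the symplectic form, but it leaves the real invariant unchanged. The invariance of Miyazawa's degree under surgery along a 2-knot, proved by Miyazawa, Park and Taniguchi \cite{MPT}, is the closest earlier form of this step.

\begin{rem}
We do not classify equivariantly tight structures, and we do not prove that (i)--(iii) preserve equivariant tightness in the absence of a filling. The sign in (iii) cannot be changed, as one sees from a pair of stabilized unknots in disjoint Darboux balls.
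\end{rem}

\subsection{Organization of sections}
Section~\ref{sec:SW} recalls the real Seiberg--Witten invariant and proves the three properties that we need. Section~\ref{sec:top} treats real contact surgery and constructs real symplectic caps. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the remaining results in Section~\ref{sec:ex}.

\section{Real Seiberg--Witten Invariants}\label{sec:SW}
\subsection{Formal properties}
A \emph{real 4-manifold} is an oriented 4-manifold $X$ with an orientation-preserving involution $\sigma$ whose fixed set is a possibly empty surface. Let $H^*_-(X)$ be the $(-1)$-eigenspace of $\sigma^*$ on real cohomology. Let $b^1_-$ be the dimension of $H^1_-$, and $b^+_-$ the positive index of the intersection form on $H^2_-$.

A \emph{real spin$^c$ structure} $\s$ is a spin$^c$ structure together with an anti-linear isometric involution $I$ of the spinor bundles $S^\pm$ that covers $\sigma$ and respects Clifford multiplication. Its first Chern class lies in $H^2_-(X)$. We put
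\[
d(\s)=\tfrac18\big(c_1(\s)^2-\sign(X)\big).
\]
For an invariant metric, a \emph{real solution} is an $I$-invariant solution of the Seiberg--Witten equations. Real solutions are taken modulo the gauge transformations $u$ with $u\circ\sigma=\bar u$. The constant ones form the group $G=\{\pm1\}$.

\begin{defn}
The triple $(X,\sigma,\s)$ is \emph{suitable} if $X$ is closed and connected, $b^1_-=0$, and $d(\s)=b^+_-\ge2$.
\end{defn}

For a suitable triple and a generic real perturbation, the real moduli space is a finite set. Its parity
\[
\SW(X,\s)\in\Z/2
\]
is independent of the metric and the perturbation \cite{TW}, \cite[Section~3]{Bar}.

This number is determined by the real Bauer--Furuta invariant. Write $d=d(\s)$ and let $\tilde\R$ be the sign representation of $G$. The invariant is a stable $G$-equivariant homotopy class
\[
\Psi(X)\in\{S^{d\tilde\R},S^{d}\}^G\cong H^{d-1}(\mathbb{RP}^{d-1};\Z),
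\]
and $\SW(X,\s)$ is its reduction modulo $2$ \cite[Section~4]{Bar}. The isomorphism comes from the cofibration $S(d\tilde\R)_+\to S^0\to S^{d\tilde\R}$ and the inequality $d\ge2$.

The Burnside ring $\{S^0,S^0\}^G$ acts on this group. Its element $m+n[G]$ has degree $m$ on the $G$-fixed set. The class $[G]$ acts by pulling back to $S^{d-1}$ and applying the transfer, which is multiplication by $2$. Hence
\begin{equation}\label{eq:burnside}
\text{an element of degree $\pm1$ on the fixed set acts trivially modulo $2$.}
\end{equation}

We will use Miyazawa's gluing theorem \cite[Theorem~2.12]{Miy} in the following form. Let $X=X_0\cup_M X_1$ be a closed real 4-manifold with a real spin$^c$ structure. Assume that $X_0$, $X_1$ and $M=\partial X_1$ are connected and invariant, and that $b^1_-=0$ for all four spaces. Then there are dual $G$-spectra $\SWF(\pm M)$ and relative invariants
\[
\Psi(X_i)\colon S^{d(\s|_{X_i})\tilde\R}\longrightarrow\Sigma^{b^+_-(X_i)}\SWF(\partial X_i),
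\]
and $\Psi(X)$ is their product under the duality pairing. If $b^+_-(X_i)=0$, then $\Psi(X_i)$ is a homotopy equivalence on $G$-fixed sets, where it is induced by a linear isomorphism; see \cite[Section~3]{KMT}.

\subsection{Symplectic manifolds}
A symplectic manifold $(X,\omega)$ is \emph{real} if it has an involution with $\sigma^*\omega=-\omega$. Polar decomposition with respect to an invariant metric gives a compatible almost complex structure $J$ with $\sigma_*J=-J\sigma_*$, unique up to homotopy. Pull-back by $\sigma$ followed by complex conjugation is then a real structure on
\[
S^+=\Lambda^{0,0}\oplus\Lambda^{0,2},\qquad S^-=\Lambda^{0,1}.
\]
We call the result the \emph{canonical} real spin$^c$ structure $\s_\omega$. The symplectization gives in the same way a real spin$^c$ structure $\s_\xi$ on any real contact manifold.

The next statement is the real form of Taubes's theorem. For free involutions it is due to Nakamura \cite{Nak}; see also \cite{Bar}.

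\begin{prop}\label{prop:taubes}
Let $(X,\omega,\sigma)$ be a closed connected real symplectic 4-manifold with $b^1_-=0$ and $b^+_-\ge2$. Then $(X,\sigma,\s_\omega)$ is suitable and $\SW(X,\s_\omega)=1$.
\end{prop}
\begin{proof}
Let $u_0$ be the constant section $1$ of $\Lambda^{0,0}$, and let $A_0$ be the spin$^c$ connection determined by $\langle\nabla_{A_0}u_0,u_0\rangle=0$. Both are $I$-invariant. Taubes's perturbation is built from the curvature of $A_0$ and a large multiple of $i\omega$, so it is real. Taubes \cite{Tau} proves that the perturbed equations have exactly one gauge class of solutions, that it is represented by $x=(A_0,c\,u_0)$ for a constant $c>0$, and that the deformation complex at $x$ is acyclic.

The solution $x$ is real. If $u\cdot x$ is also real, then $\overline{u\circ\sigma}\cdot x=u\cdot x$. Since $x$ is irreducible, $u$ is a real gauge transformation. So the real moduli space is a single point. The real deformation complex is the $I$-invariant summand of the ordinary one, and is therefore acyclic. Thus the point is regular, and the index $d(\s_\omega)-b^+_-$ is zero.
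\end{proof}

\subsection{Spheres of positive square}
\begin{prop}\label{prop:vanish}
Let $(X,\sigma,\s)$ be suitable. If $X$ contains an embedded sphere $S$ with $S\cdot S=1$ and $S\cap\sigma(S)=\emptyset$, then $\SW(X,\s)=0$.
\end{prop}
\begin{proof}
This is the usual neck-stretching argument. A small tubular neighbourhood $P$ of $S$ is a punctured $\mathbb{CP}^2$ disjoint from its image. Give it a metric of positive scalar curvature which is a round cylinder near the boundary, and put $P_T=P\cup([0,T]\times S^3)$. Let $g_T$ be invariant metrics on $X$ that contain $P_T$ and $\sigma(P_T)$ and are independent of $T$ elsewhere. It suffices to show that for large $T$ the unperturbed equations have no solution at all.

Let $(A,\Phi)$ be a solution, and let $F$ be the curvature of the determinant connection. The negative part of the scalar curvature does not depend on $T$. So the Weitzenb\"ock formula bounds $\sup|\Phi|^2$ and $\|F^+\|_{L^2}$ independently of $T$. The Chern--Weil formula for $c_1(\s)^2$ then bounds $\|F^-\|_{L^2}$.

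On $P_T$ the function $f=|\Phi|^2$ satisfies $d^*df+\kappa^2f\le0$ for a fixed $\kappa>0$. The maximum principle gives
\[
f\le K\cosh(\kappa t)/\cosh(\kappa T),
\]
where $K$ is independent of $T$ and $t$ is the neck coordinate, extended by zero over $P$. Hence $\|F^+\|_{L^2(P_{T/2})}\to0$ as $T\to\infty$.

On $P_\infty$ there is a closed self-dual $L^2$ form with integral $1$ over $S$. On the end it has an exponentially decaying primitive \cite{APS}. Cutting off the primitive gives closed forms $\omega_T$, supported in $P_{T/2}$ and Poincar\'e dual to $S$, with $\|\omega_T\|_{L^2}$ bounded and $\|\omega_T^-\|_{L^2}\to0$. Then
\[
2\pi\,|\langle c_1(\s),S\rangle|\le\|F^+\|_{L^2(P_{T/2})}\|\omega_T\|_{L^2}+\|F^-\|_{L^2}\|\omega_T^-\|_{L^2}\longrightarrow0 .
\]
This is impossible, because $\langle c_1(\s),S\rangle$ is odd.
\end{proof}

\subsection{Surgery along invariant circles}
For $\epsilon\in\{0,1\}$, let $N_\epsilon$ be $S^1\times D^3$ with the involution
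\[
(q,p,z,t)\longmapsto(q+\epsilon\pi,-p,-z,t),\qquad q\in\R/2\pi\Z .
\]
This involution acts trivially on the cohomology of $N_\epsilon$ and of its boundary.

\begin{prop}\label{prop:surgery}
Let $(X,\sigma,\s)$ be suitable, with $X=X_0\cup N_\epsilon$. Let $N'$ be a compact connected real 4-manifold with $\partial N'=\partial N_\epsilon$, $H^*_-(N')=0$ and $\sign(N')=0$. Suppose that $\s|_{X_0}$ extends to a real spin$^c$ structure $\s'$ on $X'=X_0\cup N'$. Then $X'$ is suitable and
\[
\SW(X',\s')=\SW(X,\s).
\]
\end{prop}
\begin{proof}
Put $M=\partial N_\epsilon=S^1\times S^2$. The groups $H^*_-$ vanish for $M$, $N_\epsilon$ and $N'$. By the Mayer--Vietoris sequence,
\[
H^*_-(X)\cong H^*_-(X_0)\cong H^*_-(X'),
\]
compatibly with intersection forms and first Chern classes. The signatures agree by Novikov additivity. So $X'$ is suitable, and the gluing theorem applies to both decompositions.

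The product metric on $M$ is invariant and has positive scalar curvature. Since $H^1_-(M)=0$, the real Seiberg--Witten flow has a single critical point, which is reducible and nondegenerate. Thus $\SWF(M)$ is a representation sphere. The metric extends over $S^1\times D^3$ with positive scalar curvature and a cylindrical end. The Dirac operator there, coupled to a flat connection, has index zero. So the correction term vanishes and $\SWF(\pm M)\simeq S^0$.

For both $N_\epsilon$ and $N'$ we have $c_1=0$ in real cohomology, $\sign=0$ and $b^+_-=0$. Their relative invariants are therefore elements $a,a'$ of the Burnside ring, of degree $\pm1$ on the fixed set. The gluing theorem gives
\[
\Psi(X)=a\,\Psi(X_0),\qquad\Psi(X')=a'\,\Psi(X_0).
\]
The identifications made here are ambiguous only by units of the Burnside ring. The result follows from \eqref{eq:burnside}.
\end{proof}

\section{The Topology of Real Contact Surgery}\label{sec:top}
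\subsection{Invariant Legendrian knots and handles}
Call an invariant Legendrian knot \emph{fixed} if it is a component of the real locus, and \emph{rotating} if $\tau$ acts freely on it. By the Legendrian neighbourhood theorem, with all choices averaged, such a knot has a neighbourhood modelled on
\begin{equation}\label{eq:model}
\big(J^1(S^1),\ dz-p\,dq\big),\qquad\tau(q,p,z)=(q+\epsilon\pi,-p,-z).
\end{equation}
Here $\epsilon=0$ for a fixed knot and $\epsilon=1$ for a rotating knot. A Legendrian link is \emph{paired} if it is a disjoint union $\Lambda_0\sqcup\tau(\Lambda_0)$.

Weinstein's 2-handle \cite{Wei} lies in $\R^2_x\times\R^2_y$ and has core $\{y=0\}$. The involutions
\[
(x,y)\mapsto(x,-y),\qquad(x,y)\mapsto(-x,y)
\]
reverse the symplectic form and preserve the Liouville field. For the first, the attaching circle is fixed and the belt circle is rotating. For the second, the roles are exchanged. So a real Weinstein handle can be attached along any fixed or rotating knot, and its effect on the boundary is contact $(-1)$-surgery. Contact $(+1)$-surgery is the same replacement read backwards, with the given knot as the belt circle. These surgeries appear in \cite{CO}; see \cite{Gei} for the non-equivariant background. We record their standard properties.

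\begin{enumerate}[label=(S\arabic*)]
\item The dual of a fixed knot is rotating, and conversely. Surgery of the opposite sign along the dual knot recovers the original real contact manifold.
\item The surgery can be carried out in an arbitrarily small neighbourhood of the knot. Indeed, the contact vector field $p\,\partial_p+z\,\partial_z$ in \eqref{eq:model} is $\tau$-invariant, and its flow shrinks the neighbourhood.
\item If $\mu$ is the meridian and $\lambda$ the contact longitude, then $(\pm1)$-surgery fills the slope $\lambda\pm\mu$. The dual knot again has contact longitude $\lambda$.
\end{enumerate}

For a paired link $\Lambda\subset Y$, attach Weinstein handles to $Y\times[0,1]$ along $\Lambda_0$, and their mirror images along $\tau(\Lambda_0)$. This gives a real Weinstein cobordism $V_\Lambda(Y)$, the \emph{trace} of $\Lambda$.

Exchanging $S^+$ and $S^-$ turns a real spin$^c$ structure on a 4-manifold into one on the oppositely oriented manifold. On a product $Y\times\R$, this operation composed with $t\mapsto-t$ preserves any structure pulled back from $Y$. So real spin$^c$ cobordisms may be turned upside down.

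\begin{lem}\label{lem:double}
Let $(Y',\xi')$ be obtained from $(Y,\xi)$ by contact $(\pm1)$-surgery along a fixed or rotating knot, replacing an invariant solid torus $\nu$ by $\nu'$. There is a compact connected real 4-manifold $N'$ with boundary $\partial(\nu\times[-1,2])$, and a real spin$^c$ structure on it, such that:
\begin{enumerate}[label=(\alph*)]
\item $N'$ contains $\nu'\times[0,1]$, meeting the boundary in $\partial\nu\times[0,1]$;
\item the structure is the pull-back of $\s_{\xi'}$ on $\nu'\times[0,1]$, and of $\s_\xi$ along $\partial N'$;
\item $H^*_-(N')=0$ and $\sign(N')=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ be the cobordism from $\nu$ to $\nu'$ given by the surgery. It is the product $\partial\nu\times[-1,0]$ along the side. For $(-1)$-surgery, $T$ is part of a real Weinstein cobordism. For $(+1)$-surgery, it is part of a real Weinstein cobordism from $Y'$ to $Y$, turned upside down. In both cases the canonical structure is a real spin$^c$ structure on $T$ which restricts to $\s_\xi$ on $\nu$, to $\s_{\xi'}$ on $\nu'$, and to the product along the side.

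Let $\bar T$ be $T$ turned upside down, and put
\[
N'=T\cup(\nu'\times[0,1])\cup\bar T.
\]
Then (a) and (b) hold. The handle of $T$ is attached along the core of $\nu$, so $T$ is contractible. Thus the only reduced homology of $N'$ is $H_2(N')\cong H_1(\nu')$. The involution acts trivially on this group, because it preserves the orientation of the dual knot. The signature vanishes because exchanging $T$ and $\bar T$ reverses the orientation of $N'$.
\end{proof}

\subsection{Overtwisted discs}
By an overtwisted disc we mean an embedded disc that is tangent to $\xi$ along its boundary.

\begin{lem}\label{lem:disc}
If $(Y,\xi,\tau)$ is equivariantly overtwisted, then there is a paired link $\Lambda$ whose trace contains a sphere of square $+1$ disjoint from its image.
\end{lem}
\begin{proof}
Suppose first that $D$ is an invariant overtwisted disc. The involution reverses the coorientation of $\xi$, so it reverses the coorientation of $D$. The Reeb field $R$ of $\alpha$ is transverse to $D$ along $\partial D$ and satisfies $\tau_*R=-R$. By averaging, we find a vector field $v$ transverse to $D$, with $\tau_*v=-v$ and $v=R$ near $\partial D$. Its flow $\phi_t$ preserves $\xi$ near $\partial D$. For small $t>0$, the discs $\phi_t(D)$ and $\phi_{-t}(D)=\tau\phi_t(D)$ are therefore disjoint and overtwisted.

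So in all cases there is an overtwisted ball $B$ disjoint from $\tau(B)$. It contains a Legendrian unknot $K$ with $\tb(K)=2$, for instance the connected sum of three parallel copies of the boundary of an overtwisted disc; see \cite{EF}. Take $\Lambda=K\sqcup\tau(K)$. The handle along $K$ has framing $+1$, and its core together with a spanning disc in $B$ is the required sphere.
\end{proof}

\subsection{Real symplectic caps}
The following is an equivariant version of the capping theorem of Eliashberg \cite{El04} and Etnyre \cite{Et}. We follow Eliashberg's construction.

\begin{prop}\label{prop:cap}
Every real filling $Z$ embeds, equivariantly and symplectically, in a closed connected real symplectic 4-manifold $X$ with $b_1(X)=0$ and $b^+_-(X)\ge2$.
\end{prop}
\begin{proof}
After averaging, the Liouville field near $\partial Z$ is invariant, so we may attach real Weinstein handles. Attaching 2-handles of any kind preserves the surjectivity of $H_1(\partial Z;\Q)\to H_1(Z;\Q)$.

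\smallskip
\emph{Step 1: preparing the boundary.}
Choose two Darboux balls in $\partial Z$ such that they and their images are all disjoint. Each contains a Legendrian $(2,5)$-torus knot with $\tb=3$. Attach handles along these two knots and their images. This produces surfaces $F_1,F_2$ of square $2$, and the classes $[F_i]-\sigma_*[F_i]$ span a positive definite plane of anti-invariant classes. So any closed manifold containing the result has $b^+_-\ge2$.

Next attach a handle along each component of the real locus. By (S1), the involution is now free on the boundary. We continue to write $Z$ for the filling and $(Y,\xi,\tau)$ for its boundary.

\smallskip
\emph{Step 2: closing up the pages.}
We use the results of \"Ozt\"urk and Salepci \cite{OS}. Every real contact structure is supported by a real open book, that is, one whose fibration $\theta$ satisfies $\theta\circ\tau=-\theta$. The Thurston--Winkelnkemper construction gives a real contact structure supported by such an open book, and any two are equivariantly isotopic.

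The involution reverses the orientation of the binding. Since it is free, it exchanges the binding components in pairs. After adding a piece of the symplectization and rescaling, we may thus assume the following. Near the boundary $\omega=d(e^s\alpha)$ with $s\le0$ and $\tau^*\alpha=-\alpha$; the form $d\alpha$ is positive on the pages; and near one binding component from each pair
\[
\alpha=(1-r^2)\,dz+r^2\,d\theta ,
\]
where $z$ runs along the binding and $(r,\theta)$ are normal polar coordinates.

In the coordinates $u=e^s(1-r^2)$ and $v=e^sr^2$ we have
\[
\omega=du\wedge dz+dv\wedge d\theta ,
\]
and $Z$ is the region $u+v\le1$. Choose a smooth positive function $h(u)\ge1-u$ that equals $1-u$ for $u\le1-\delta$, with $\delta$ small, and is constant near $u=2$. Enlarge $Z$ by the region $\{1-\delta\le u\le2,\ 0\le v\le h(u)\}$, with the $z$-circles collapsed at $u=2$. This attaches a 2-handle, and $\omega$ extends over it by the same formula. Attach the mirror image of this handle along the other component of the pair.

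We obtain a real symplectic manifold $Z_1$. Its boundary $Y_1$ has a free involution, and $\theta$ is a fibration $Y_1\to S^1$ with $\theta\circ\tau=-\theta$. The fibre is a closed connected surface $\Sigma$. The form $\omega$ is positive on the fibres, since on the new part it restricts to $du\wedge dz$.

\smallskip
\emph{Step 3: a real Lefschetz fibration.}
Trivialize $Y_1$ over $0\le\theta\le\pi$. On the two end fibres, $\tau$ gives free orientation-reversing involutions $c_0$ and $c_\pi$ of $\Sigma$. Their quotients are diffeomorphic, so $c_\pi=g\,c_0\,g^{-1}$ for some diffeomorphism $g$. Composing $g$ with $c_0$ if necessary, we may assume that $g$ preserves orientation.

Form a $\Sigma$-bundle over the boundary of a half-disc. Over the semicircle it is $\theta^{-1}[0,\pi]$. Over the diameter it is $\Sigma\times[-1,1]$, glued in by the identity at one end and by $g$ at the other. The involution $c_0\times\mathrm{id}$ over the diameter restricts to $c_0$ and $c_\pi$ at the ends.

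Every mapping class of a closed oriented surface is a product of right-handed Dehn twists about nonseparating curves. By inserting trivial words, we may assume that these curves generate $H_1(\Sigma)$. So the bundle extends, with the orientation required of a cap, to a Lefschetz fibration $E_+$ over the half-disc with irreducible fibres and $H_1(E_+)=0$.

Glue two copies of $E_+$ along $\Sigma\times[-1,1]$ by $c_0\times\mathrm{id}$. The result $E$ has an involution $\sigma$ exchanging the copies, and $\partial E=-Y_1$ equivariantly. There is a projection $\varpi\colon E\to D^2$ that takes $\sigma$ to complex conjugation. On the second copy the orientations of both base and fibre are reversed, so $\varpi$ is again a Lefschetz fibration. Moreover $H_1(E)=0$.

\smallskip
\emph{Step 4: the symplectic form.}
Since $H^3(E,\partial E;\R)\cong H_1(E;\R)=0$, the class of $\omega|_{Y_1}$ extends to the class of a closed form $\zeta$ on $E$. We apply the Thurston--Gompf construction \cite[proof of Theorem~10.2.18]{GS}.

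Cover $D^2$ by a boundary collar $U_0$ and small interior discs $U_i$, each containing at most one critical value, and each critical value lying in only one of them. On $\varpi^{-1}(U_0)$ let $\eta_0$ be the pull-back of $\omega|_{Y_1}$. On $\varpi^{-1}(U_i)$ let $\eta_i$ be a closed form that is positive on the fibres, has the same fibre area as $\omega$, and is K\"ahler near the critical point. We take the complex charts at the critical points in conjugate pairs. As the fibres are irreducible, each $\eta_i$ can be written as $\zeta+d\beta_i$.

For a partition of unity $\{\rho_i\}$ on $D^2$, put
\[
\eta=\zeta+d\sum_i(\rho_i\circ\varpi)\,\beta_i .
\]
This form is positive on the fibres, tames the complex structure near the critical points, and restricts to $\omega|_{Y_1}$ on the boundary. These conditions are convex, and $-\sigma^*\eta$ also satisfies them. So after averaging we have $\sigma^*\eta=-\eta$.

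Let $\mathrm{vol}$ be the standard area form of the oriented disc. For large $K$, the form $\eta+K\varpi^*\mathrm{vol}$ is symplectic and anti-invariant, and it restricts to $\omega|_{Y_1}$. A symplectic form near a hypersurface is determined by its restriction and the orientation, and Moser's proof of this fact is equivariant. Hence $X=Z_1\cup E$ is a closed real symplectic manifold. Finally $b_1(X)=0$, because $H_1(E)=0$ and $H_1(Y_1;\Q)\to H_1(Z_1;\Q)$ is onto.
\end{proof}

\section{Proof of the Tightness Theorem}\label{sec:proof}
We prove by induction a property stronger than equivariant tightness.

\begin{defn}
A real contact manifold $Y$ is \emph{rigid} if the following holds for every paired link $\Lambda\subset Y$. There are a suitable triple $(X,\sigma,\s)$ with $\SW(X,\s)=1$ and an equivariant, orientation-preserving smooth embedding $V_\Lambda(Y)\subset X$ under which $\s$ restricts to the canonical real spin$^c$ structure.
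\end{defn}

The manifold $X$ is not required to be symplectic, and it may depend on $\Lambda$.

\begin{lem}\label{lem:rigidtight}
A rigid real contact manifold is equivariantly tight.
\end{lem}
\begin{proof}
Otherwise take $\Lambda$ as in Lemma~\ref{lem:disc}. The corresponding manifold $X$ contradicts Proposition~\ref{prop:vanish}.
\end{proof}

\begin{lem}\label{lem:base}
A real contact manifold with a real filling is rigid.
\end{lem}
\begin{proof}
If $Z$ is a real filling of $Y$, then $Z\cup V_\Lambda(Y)$ is again a real filling. Embed it in a closed manifold by Proposition~\ref{prop:cap}, and apply Proposition~\ref{prop:taubes}.
\end{proof}

\begin{lem}\label{lem:step}
If $Y$ is rigid and $Y'$ is obtained from it by one of the operations (i)--(iii), then $Y'$ is rigid.
\end{lem}
\begin{proof}
Let $\Lambda=\Lambda_0\sqcup\tau(\Lambda_0)$ be a paired link in $Y'$. A small Legendrian isotopy of $\Lambda_0$, copied by $\tau$, makes $\Lambda$ disjoint from the dual knots of the surgery. It does not change the trace. By (S1) and (S2), we may assume that the surgery solid tori miss the attaching regions of the handles of $\Lambda$. Then $\Lambda$ is also a paired link in $Y$.

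In case (iii), let $\Gamma$ be the surgery link. Then $V_\Lambda(Y')$ is a part of $V_{\Gamma\cup\Lambda}(Y)$, with the same canonical structure. So the rigidity of $Y$ gives the required embedding.

In cases (i) and (ii), let $\nu\subset Y$ be the solid torus that is replaced by $\nu'\subset Y'$. Choose an embedding $V_\Lambda(Y)\subset X$ as in the definition of rigidity. The trace contains $\nu\times[0,1]$, away from the handles. Using equivariant collars of the two boundary components of the trace, extend this to
\[
N=\nu\times[-1,2]\subset X .
\]
On $N$ the structure $\s$ is pulled back from $\s_\xi$. By \eqref{eq:model}, $N$ is equivariantly diffeomorphic to $N_0$ or $N_1$ after rounding corners.

Let $X'$ be obtained by replacing $N$ with the manifold $N'$ of Lemma~\ref{lem:double}. By part (b) of that lemma, the real spin$^c$ structures glue to a structure $\s'$ on $X'$. By part (a), $X'$ contains
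\[
\big(V_\Lambda(Y)\setminus(\nu\times[0,1])\big)\cup(\nu'\times[0,1])=V_\Lambda(Y'),
\]
and $\s'$ is canonical there. By part (c) and Proposition~\ref{prop:surgery}, the triple is suitable and
\[
\SW(X',\s')=\SW(X,\s)=1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:base} and~\ref{lem:step}, the manifold is rigid. Now apply Lemma~\ref{lem:rigidtight}.
\end{proof}

\section{Examples}\label{sec:ex}
A rotating knot $L$ can be stabilized along a short arc and, symmetrically, along the image of that arc. The result is a rotating knot, which we call the \emph{symmetric stabilization} of $L$. It is equivariantly isotopic to $L$ as a smooth knot, and its contact longitude is $\lambda-2\mu$.

We will use a standard fact. Let $L$ be a stabilized knot with contact longitude $\lambda$. Then any contact manifold obtained by filling the exterior of $L$ along $\lambda+\mu$ or $2\lambda+\mu$ is overtwisted. Indeed, the region between standard neighbourhoods of $L$ and of its destabilization is a basic slice with boundary slopes $\lambda$ and $\lambda+\mu$. It contains convex tori of both filling slopes \cite[Section~4]{Hon}. Their Legendrian divides bound meridian discs with zero twisting.

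\subsection{Twisting along the real locus}
Let $C$ be a fixed knot in $(Y,\xi,\tau)$, with meridian $\mu$ and contact longitude $\lambda$. We define an operation in three steps. It resembles the description of the Lutz twist by two $(+1)$-surgeries in \cite{DGS}.
\begin{enumerate}
\item Perform $(+1)$-surgery along $C$. The dual knot $L$ is rotating, with meridian $m=\lambda+\mu$ and contact longitude $\lambda$.
\item Replace $L$ by its symmetric stabilization, which has contact longitude $\lambda-2m$.
\item Perform $(+1)$-surgery along the new knot. The filling slope is $\lambda-2m+m=-\mu$, and the dual knot is fixed.
\end{enumerate}
The result is the exterior of $C$, filled along its original meridian by a solid torus with fixed core. Passing to the quotient, we see that it is equivariantly diffeomorphic to $(Y,\tau)$, with the new fixed knot corresponding to $C$. The new contact longitude of $C$ is
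\[
-(\lambda-2m)=\lambda+2\mu .
\]
Let $\xi_n$ be the result of applying this operation $n$ times. For $n\ge1$ it is overtwisted, because the last surgery is along a stabilized knot.

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Each $\xi_n$ is equivariantly tight by Theorem~\ref{thm:main}. The contact longitude of $C$ in $\xi_n$ is $\lambda+2n\mu$. An equivariant isotopy preserves $C$ at all times, so it cannot change this framing.
\end{proof}

\subsection{The 3-sphere}
The unit ball in $\mathbb C^2$ is a real filling of the standard sphere, whose real locus $C$ is an unknot with $\tb(C)=-1$.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $\xi_n$ be obtained from the standard structure as above. It is overtwisted and equivariantly tight, and $\tb(C)=2n-1$. The involution fixes $C$ pointwise and reverses the orientation of $\xi_n$, so $\rot(C)=-\rot(C)=0$. By Eliashberg and Fraser \cite{EF}, a Legendrian unknot with tight complement in an overtwisted 3-sphere has $(\tb,\rot)=(k,\pm(k-1))$ for some $k\ge1$. So for $n\ge2$ there is an overtwisted disc $D$ in $S^3\setminus C$.

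Choose a Darboux ball $B$ disjoint from $\tau(B)$, with $B\cup\tau(B)$ disjoint from $D$. Perform a full Lutz twist along a transverse unknot in $B$, and the mirror image twist in $\tau(B)$. The resulting real contact structure $\xi_n'$ is equivariantly overtwisted. This proves (a) and (c).

A full Lutz twist does not change the homotopy class of the plane field relative to $\partial B$ \cite[Section~4.5]{Gei}. Copying such a homotopy by $\tau$ gives an invariant homotopy from $\xi_n$ to $\xi_n'$, which is constant near $C$ and near $D$. The relative form of Eliashberg's theorem (\cite{El89}, \cite[Theorem~1.2]{BEM}) then gives an isotopy relative to a neighbourhood of $C$. This proves (b).
\end{proof}

\begin{rem}
The case $n=1$ is elementary. The exterior of $C$ in $\xi_1$ lies in the tight $S^1\times S^2$ produced by the first surgery, so $C$ is not loose. For $n\ge2$, Theorem~\ref{thm:sphere} says that there are overtwisted discs in the complement of $C$, and that each of them meets its own image.
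\end{rem}

\subsection{Non-coorientable structures}
If $\tau$ is free, then $\xi$ descends to a non-coorientable contact structure on $Y/\tau$, whose coorientation cover is $Y$. An overtwisted disc in the quotient lifts to two disjoint discs. So the quotient is tight whenever $Y$ is equivariantly tight.

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Let $Y_0$ be the result of $(+1)$-surgery along the real locus of the standard sphere. Its involution is free. By Myers \cite{My}, $Y_0/\tau$ contains a knot $K$ with hyperbolic complement and connected preimage. Make $K$ Legendrian. Its preimage $L$ is a rotating knot, with meridian $\mu$ and contact longitude $\lambda$.

For $k\ge1$, let $L_k$ be the $k$-fold symmetric stabilization of $L$, with contact longitude $\lambda_k=\lambda-2k\mu$. Perform $(+1)$-surgery along $L_k$, and then along the dual knot, which is fixed. By (S1) and (S3), the resulting manifold $Y_k$ has a free involution and is the filling of the exterior of $L_k$ along $2\lambda_k+\mu$.

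The contact structure on $Y_k$ is overtwisted, because $L_k$ is stabilized. By Theorem~\ref{thm:main}, the one on $Y_k/\tau$ is tight. The manifolds $Y_k/\tau$ are Dehn fillings of the exterior of $K$ along pairwise distinct slopes. By Thurston's Dehn surgery theorem they are hyperbolic for large $k$, and infinitely many of them have distinct volumes.
\end{proof}

\end{document}
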